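\documentclass[12pt,a4paper]{amsart}
\usepackage[vmargin=80pt,hmargin=72pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[Boundary data and Lagrangian submanifolds]{Boundary data of classical field theories of first order and Lagrangian submanifolds}
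\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary values and normal momenta of the solutions of a classical field theory on a compact domain are expected to form a Lagrangian submanifold. We prove this at the level of tangent spaces, in every dimension, for generic domains whose boundary changes causal type. The result covers regular scalar theories and sigma models on non-trapping domains, and the Einstein--Yang--Mills--Higgs equations on globally hyperbolic spacetimes. For the wave equation it establishes, for generic domains, a conjecture of Cattaneo and Mnev. For fields with an arbitrary potential we obtain an immersed Lagrangian submanifold. Without genericity the statement is false, already for a convex domain in Minkowski space, but it remains true after taking a closure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

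In Mechanics, dynamics is described by Lagrangian submanifolds at two levels. Infinitesimally, the Euler--Lagrange equations cut out a Lagrangian submanifold of the tangent bundle of the phase space \cite{Tul}. Over a finite time interval, the initial and final states of the motions of a regular system fill a Lagrangian submanifold of the product of two copies of the phase space. The second statement underlies Hamilton--Jacobi theory. It holds even when the end positions do not determine the motion.

Classical Field Theory has the same two levels. Let $\pi\colon E\to M$ be a fibration and $L$ a Lagrangian on $J^1\pi$. The infinitesimal level is well understood \cite{KT,Gra}. In particular, Campos, Guzm\'an and Marrero \cite{CGM} showed that the Euler--Lagrange and Hamilton--De Donder--Weyl equations define Lagrangian submanifolds of a premultisymplectic manifold. At the finite level, the time interval is replaced by a compact domain $D=\{\rho\ge0\}\subset M$, and a solution $\phi$ on $D$ has boundary data
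\[
b(\phi)=\Bigl(u^\alpha,\ \frac{\partial L}{\partial u^\alpha_i}\,\frac{\partial\rho}{\partial x^i}\Bigr)\circ j^1\phi\,\Big|_{\partial D}.
\]
These data lie in a symplectic space, and conservation of the multisymplectic form shows that they form an isotropic set \cite{KT,MPS}. Kijowski and Tulczyjew \cite{KT} built their framework for field theory on the principle that this set is \emph{Lagrangian}. The same principle is an axiom of the general boundary formulation \cite{Oe} and a regularity hypothesis in the Batalin--Vilkovisky formalism on manifolds with boundary \cite{CMR}; see also \cite{VLL}.

One is thus led to ask whether the principle is true. It is true for elliptic equations, by the theory of the Calder\'on projector \cite{See}, and for hyperbolic equations between two Cauchy surfaces. In both cases a well-posed problem parametrizes the solutions. For a bounded region of spacetime this method is not available. A smooth boundary in Minkowski space is space-like in some places, time-like in others and light-like in between, and the Dirichlet problem is ill-posed.

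Cattaneo and Mnev \cite{CM} took up the question for the wave equation. They proved the Lagrangian property for domains in the Minkowski plane, under a nondegeneracy assumption at the light-like points of the boundary, and for further two-dimensional metrics. They showed that it fails in Misner space, and they conjectured that it holds in higher dimensions for sufficiently well-behaved metrics. Their method uses d'Alembert's formula and is specific to dimension two. We know of no earlier result of this kind, for a smooth boundary that changes type, in dimension three or more. There is an abstract Lagrangian property in the $L^2$ boundary space of a symmetric operator \cite{BF}, but it does not say whether smooth data come from smooth solutions, and that is the difficulty here.

In this paper we prove the principle for generic domains, in every dimension and in the presence of gauge symmetry. The main result, Theorem~\ref{th:main}, says that the boundary data of the solutions of the linearized equations form a Lagrangian subspace. It applies in two situations:
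\begin{itemize}
\item to any regular scalar Lagrangian or sigma model, in any signature, on a domain that traps no null geodesic;
\item to the Yang--Mills, Einstein and Einstein--Yang--Mills--Higgs equations, on any compact domain of a globally hyperbolic solution.
\end{itemize}
The genericity condition is local and involves only the $2$-jet of the boundary. No convexity or topological assumption is made. The condition cannot be dropped (Example~\ref{ex:counter}), although without it the closure of the boundary data is still Lagrangian in the reduced phase space (Proposition~\ref{pr:closure}). For a general nonlinear theory these are statements about the formal tangent space at a solution. For fields with a potential we also prove that the boundary data form an immersed Lagrangian submanifold (Theorem~\ref{th:nonlinear}).

The proof turns a boundary datum into a source supported in $D$ and removes the singularity of this source along $\partial D$ one order at a time. Each order requires a division by a function that vanishes at the light-like points. We show that the division is possible by testing the source against thin waves that graze the boundary. Where the boundary is concave, it cuts such a wave into two pieces, and we use only one of them. The tools are classical: progressing waves \cite{Fri} and propagation of singularities \cite{DH}. The half-integer powers that we detect are those of Leray's theory of characteristic points \cite{GKL} and of the calculus of Melrose and Uhlmann \cite{MU}, although we use neither. Our axioms for gauge theories are adapted from Hack and Schenkel \cite{HS}.

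Section~\ref{sec:structures} collects the symplectic notions and introduces the class of boundaries. Section~\ref{sec:formulation} describes the boundary phase space and the class of field theories. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:concl} our conclusions. A closed range lemma is proved in the Appendix.

\section{Symplectic structures and boundaries}\label{sec:structures}

\subsection{Symplectic vector spaces}

A \emph{symplectic vector space} is a real vector space $\PP$, of any dimension, with a skew-symmetric bilinear form $\omega$ whose kernel is zero. The orthogonal of a subspace $\Lambda$ is denoted by $\Lambda^\perp$.

\begin{definition}
A subspace $\Lambda$ is \emph{isotropic} if $\Lambda\subset\Lambda^\perp$, and \emph{Lagrangian} if $\Lambda=\Lambda^\perp$.
\end{definition}

The closure of $\Lambda$ in the weak topology defined by $\omega$ is $\Lambda^{\perp\perp}$. Any subspace $\CC$ has a \emph{reduction} $\CC/(\CC\cap\CC^\perp)$, which is again symplectic. If $\Lambda\subset\CC$ is Lagrangian in $\PP$, then its image in the reduction is Lagrangian.

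\subsection{Domains with light-like points}

Let $(M,g)$ be a pseudo-Riemannian manifold without boundary, of dimension $m\ge2$. A \emph{domain} is a compact set $D=\{\rho\ge0\}$, where $\rho$ is smooth and $d\rho\neq0$ on $\partial D=\{\rho=0\}$. We put
\[
q=g(d\rho,d\rho),\qquad \Sigma=\{x\in\partial D: q(x)=0\}.
\]
The points of $\Sigma$ are the \emph{light-like points}. At such a point the gradient $\nabla\rho$ is null and tangent to $\partial D$. The point is \emph{simple} if
\begin{equation}\label{eq:simple}
dq(\nabla\rho)=2\Hess\rho(\nabla\rho,\nabla\rho)\neq0 .
\end{equation}

\begin{definition}\label{def:nondeg}
The boundary $\partial D$ is \emph{nondegenerate} if $0$ is a regular value of $q|_{\partial D}$ and the simple points are dense in $\Sigma$.
\end{definition}

This does not depend on the choice of $\rho$. For $m=2$ it says that the null tangents of the boundary curve are not inflectional.

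\begin{proposition}\label{pr:generic}
The embeddings $D\to M$ with nondegenerate boundary contain an open dense set in the $C^\infty$ topology. Every boundary with definite second fundamental form is nondegenerate.
\end{proposition}

\begin{proof}
The $1$-jets of hypersurfaces with null conormal form a closed submanifold of codimension one. The $2$-jets whose second fundamental form also vanishes on the null tangent direction form a closed submanifold of codimension two. By Thom's theorem, the embeddings transverse to both form an open dense set. For these, $0$ is a regular value of $q|_{\partial D}$, and the non-simple points have codimension one in $\Sigma$. If the second fundamental form is definite, then \eqref{eq:simple} holds on all of $\Sigma$, which implies both conditions.
\end{proof}

We parametrize null geodesics by the arc length of an auxiliary Riemannian metric. A null geodesic $\gamma$ is \emph{normal at $t$} if $\gamma(t)\in\partial D$ and $\gamma'(t)$ is proportional to $\nabla\rho$. In that case $\gamma(t)\in\Sigma$.

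\begin{lemma}\label{lem:isolated}
If $\partial D$ is nondegenerate, there is $c>0$ such that any two distinct parameters at which a null geodesic is normal differ by more than $c$.
\end{lemma}

\begin{proof}
The conormal bundle of $\partial D$ is a conic Lagrangian submanifold of $T^*M\setminus0$. The Hamiltonian vector field of $g(\nu,\nu)$ is tangent to it at a point if and only if the restriction of $g(\nu,\nu)$ is critical there. This restriction is $(x,t\,d\rho)\mapsto t^2q(x)$, and it has no critical point over $\Sigma$. So the null geodesic flow on the cosphere bundle is nowhere tangent to the conormal directions. The claim follows by compactness.
\end{proof}

\section{Boundary formulation of Classical Field Theory}\label{sec:formulation}

\subsection{The boundary phase space}

Fix a positive density $\eta$ on $M$, and let $dS=\delta(\rho)\eta$ be the induced density on $\partial D$. The boundary phase space of a Lagrangian $L\eta$ consists of the pairs $(f,p)$, where $f$ is a section of $E$ over $\partial D$ and $p$ is a section of $f^*\mathrm{Vert}^*(\pi)$. It carries the canonical form $\int\delta p\wedge\delta f\,dS$.

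Let $\phi$ be a solution. We identify a neighbourhood of its image with a neighbourhood of the zero section of $V=\phi^*\mathrm{Vert}(\pi)$. We give $V$ a fibre metric $\langle\cdot,\cdot\rangle$, which is nondegenerate but possibly indefinite. The tangent space to the boundary phase space at $b(\phi)$ becomes
\begin{gather*}
\PP=C^\infty(\partial D,V)\oplus C^\infty(\partial D,V),\\
\omega\bigl((f,p),(f',p')\bigr)=\int_{\partial D}\bigl(\langle p,f'\rangle-\langle f,p'\rangle\bigr)\,dS .
\end{gather*}
Integration by parts writes the second variation of the action on $D$ as
\[
-\int_D\langle Pu,w\rangle\,\eta-\int_{\partial D}\langle Bu,w\rangle\,dS .
\]
Here $P$ is the \emph{Jacobi operator}, which is formally self-adjoint, and $Bu$ is the linearized normal momentum. The linearized boundary map is $b(u)=(u|_{\partial D},Bu)$. Sections on $D$ are always smooth up to the boundary. Since the second variation is symmetric,
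\begin{equation}\label{eq:green}
\omega(b(u),b(w))=\int_D\bigl(\langle u,Pw\rangle-\langle Pu,w\rangle\bigr)\,\eta .
\end{equation}

\begin{definition}
The \emph{space of boundary data} at $\phi$ is
\[
\Lambda_D=\{b(u): u\in C^\infty(D,V),\ Pu=0\}\subset\PP .
\]
\end{definition}

By \eqref{eq:green}, $\Lambda_D$ is isotropic. It lies in $\CC=b(C^\infty(D,V))$. The reduction of $\CC$ is the phase space used in \cite{CM,CMR}.

We write $\ul u$ for the extension by zero of a section $u$ on $D$, and $(T,w)$ for the pairing of a distribution with a section. Formula \eqref{eq:green} then reads $(P\ul u-\ul{Pu},w)=\omega(b(u),b(w))$. In particular,
\begin{equation}\label{eq:jump}
P\ul u=\ul{Pu}+\delta(\rho)\,Bu\qquad\text{if } u|_{\partial D}=0 .
\end{equation}

\subsection{Field theories of wave type}

The symbol of a differential operator $A$ of order $d$ is normalized by
\[
A(e^{\lambda y}u)=\lambda^de^{\lambda y}\bigl(\sigma_A(dy)u+O(\lambda^{-1})\bigr).
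\]
A \emph{wave operator} is an operator of order two with symbol $g(\nu,\nu)\,\mathrm{Id}$. We use a star for formal adjoints and a dagger for pointwise adjoints.

\begin{definition}\label{def:wave}
The Jacobi operator $P$ is of \emph{wave type} if there are a vector bundle $W$ with a fibre metric and a first-order operator $K$ from $W$ to $V$ such that:
\begin{enumerate}
\item $PK=0$;
\item $Q=P-KK^*$ and $R=-K^*K$ are wave operators;
\item for some $l\ge1$, the derivatives of order $l$ of a section $\xi$ of $W$ are linear combinations, with smooth coefficients, of the derivatives of order less than $l$ of $K\xi$ and of $\xi$.
\end{enumerate}
The case $W=0$, in which there is no gauge symmetry, is allowed.
\end{definition}

It follows that $K^*P=0$ and $K^*Q=RK^*$. For a nonzero covector $\nu$, the map $\kappa=\sigma_K(\nu)$ is injective by (3), and
\begin{equation}\label{eq:symbols}
\sigma_{K^*}(\nu)=-\kappa^\dagger,\qquad \kappa^\dagger\kappa=g(\nu,\nu),\qquad \sigma_P(\nu)=g(\nu,\nu)-\kappa\kappa^\dagger .
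\end{equation}

\begin{example}[\textbf{Scalar fields and sigma models}]\label{ex:scalar}
For a regular Lagrangian with a single field, $P$ is a wave operator for the metric $g^{ij}=\partial^2L/\partial u_i\partial u_j$, evaluated along $\phi$. For a sigma model with a potential, $P$ is a wave operator for the metric of the base. In both cases $W=0$. \hfill$\lhd$
\end{example}

\begin{example}[\textbf{Yang--Mills fields}]
At a Yang--Mills connection $A$, take $W$ to be the adjoint bundle and $K\varepsilon=d_A\varepsilon$. The symbol of $P$ is $a\mapsto g(\nu,\nu)a-\nu\,g(\nu,a)$. So $P$ is of wave type, with $l=1$. \hfill$\lhd$
\end{example}

\begin{example}[\textbf{Gravity and matter}]\label{ex:gravity}
Let $m\ge3$. The Einstein--Hilbert Lagrangian, with any cosmological constant, becomes of first order after subtracting a divergence formed with a background connection. At a solution $g$, take $W=TM$ and $K\xi=\mathcal L_\xi g$. Use the fibre metrics $h^{ij}k_{ij}-\frac12\tr h\tr k$ on $V$ and $2g$ on $W$, up to a common constant factor. Then
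\[
(\kappa^\dagger k)_i=\nu^jk_{ij}-\tfrac12\nu_i\tr k ,
\]
and \eqref{eq:symbols} is the usual formula for the symbol of the linearized Ricci tensor. Condition (3) holds with $l=2$, by the standard expression of $\nabla\nabla\xi$ in terms of $\nabla(\mathcal L_\xi g)$ and the curvature.

For the Einstein--Yang--Mills--Higgs system, let $K$ be the infinitesimal action of diffeomorphisms and gauge transformations, the former lifted with the background connection $A$. The symbols of $P$ and $K$ are block diagonal, with the blocks found above. So $P$ is again of wave type. \hfill$\lhd$
\end{example}

\begin{definition}\label{def:admissible}
Let $P$ be of wave type on $M$. The domain $D$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $W=0$, and every inextendible null geodesic through a point of $D$ leaves $D$ in both directions;
\item[(b)] $(M,g)$ is a globally hyperbolic Lorentzian manifold.
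\end{itemize}
\end{definition}

The Misner example of \cite{CM} shows that some condition of this kind is needed.

\section{The Lagrangian property}\label{sec:main}

Throughout this section $P$ is of wave type and $D$ is admissible. We first study sources that no solution can detect. We then analyse them at the light-like points and deduce the main theorem.

We use two standard facts about a wave operator $Q$.

\emph{Propagation of singularities} (\cite{DH}, \cite[Theorem 26.1.4]{Hor}; the proof is the same for systems with scalar symbol, see also \cite{Den}). Suppose that $Qv$ is microlocally in $H^{s-1}$ along a segment of a null bicharacteristic. If $v$ is microlocally in $H^s$ at one point of the segment, then it is so along the whole segment. At non-null covectors $Q$ is elliptic.

\emph{Green's operators} \cite{BGP}. In case (b), for each compactly supported distribution $T$ there are unique solutions $G_\pm T$ of $Qv=T$ with support in the causal future, respectively past, of a compact set. They satisfy $\supp G_\pm T\subset J^\pm(\supp T)$, and they are smooth if $T$ is smooth. For self-adjoint $Q$, the operators $G_+$ and $G_-$ are adjoint to each other.

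\subsection{Silent sources}

\begin{definition}
A distributional section $T$ of $V$, supported in $D$, is \emph{silent} if $(T,w)=0$ for every smooth section $w$ such that $Pw=0$ on $D$.
\end{definition}

A distribution supported in $D$ annihilates the smooth sections that vanish on $D$. Hence $Pv$ is silent whenever $\supp v\subset D$. Taking $w=K\xi$ shows that every silent source satisfies $K^*T=0$.

\begin{proposition}\label{pr:silent}
Let $T$ be silent. There are distributional sections $v,v'$ of $V$ and $\xi$ of $W$ such that:
\begin{enumerate}
\item $\supp v\subset D$ and $Pv=T$;
\item $Qv'=T$ on $M$, and $v=v'-K\xi$ in a neighbourhood of $D$;
\item $\supp v'\subset D$ in case \textup{(a)}, and $\supp v'\subset J^+(D)$ in case \textup{(b)}.
\end{enumerate}
If $T\in L^2$, one can take $v\in H^1$. If $T$ is smooth, one can take $v$ smooth.
\end{proposition}

\begin{proof}
In case (a), every null bicharacteristic over $D$ leaves $D$. By propagation of singularities, $\supp v\subset D$ and $Pv\in H^s$ imply $v\in H^{s+1}$. Lemma~\ref{lem:closed} therefore gives $v$, and we put $v'=v$.

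In case (b), put $v'=G_+T$. The section $K^*v'$ is supported in $J^+(D)$ and satisfies $RK^*v'=K^*T=0$, so it vanishes. Thus $Pv'=Qv'=T$. Every past-directed null geodesic eventually leaves $J^+(D)$, so $T\in H^s$ implies $v'\in H^{s+1}_{\mathrm{loc}}$.

Let $U$ be a closed collar of $\partial D$ on the outer side of $D$. Let $\psi$ be a smooth section supported in $U$ with $K^*\psi=0$. As above, $w=G_-\psi$ satisfies $K^*w=0$ and $Pw=\psi$, which vanishes on $D$. Hence
\[
(v',\psi)=(T,w)=0 .
\]
By Lemmas~\ref{lem:closed} and~\ref{lem:korn}, $v'=K\xi$ in the interior of $U$, for some distribution $\xi$ on $M$. By Lemma~\ref{lem:korn}, we can take $\xi\in H^2_{\mathrm{loc}}$ if $T\in L^2$, and $\xi$ smooth if $T$ is smooth. Let $v$ be $v'-K\xi$ in the interior of $D\cup U$, extended by zero. Then $\supp v\subset D$ and $Pv=T$.
\end{proof}

\subsection{The light-like points}

In this subsection $\partial D$ is nondegenerate, and $\kappa=\sigma_K(d\rho)$ along $\partial D$. Define
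\[
\chi_k(t)=t_+^k/k!\quad(k\ge0),\qquad \chi_{-1}(t)=\delta(t),
\]
so that $\chi_k'=\chi_{k-1}$. For $k\ge-1$, let $\SSS_k$ be the space of distributions
\[
T=\chi_k(\rho)\,a+\chi_{k+1}(\rho)\,h ,
\]
with $a$ and $h$ smooth sections of $V$. We call $a|_{\partial D}$ the \emph{leading coefficient} of $T$. The following properties are immediate:
\begin{itemize}
\item the leading coefficient vanishes if and only if $T\in\SSS_{k+1}$;
\item $T\in H^s$ for $s<k+\frac12$, and the wave front set of $T$ is conormal to $\partial D$;
\item $P(\chi_{k+2}(\rho)e)$ lies in $\SSS_k$ and has leading coefficient $\sigma_P(d\rho)e$;
\item if $K^*T=0$, then $\kappa^\dagger a=0$ on $\partial D$.
\end{itemize}

\begin{lemma}\label{lem:division}
Let $a$ be a section of $V$ over an open set $O\subset\partial D$. Suppose that $\kappa^\dagger a=0$ on $O$ and that $a\in\im\kappa$ at each point of $\Sigma\cap O$. Then $a=\sigma_P(d\rho)e$ for a smooth section $e$ over $O$.
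\end{lemma}

\begin{proof}
Write $\sigma=\sigma_P(d\rho)=q-\kappa\kappa^\dagger$, and note that $\kappa^\dagger\sigma=0$. Choose a smooth right inverse $\tau$ of $\kappa^\dagger$, so that $\tau^\dagger\kappa=1$. Put $e_0=\tau\tau^\dagger a$. The section
\[
a+\sigma e_0=a-\kappa\tau^\dagger a+qe_0
\]
vanishes on $\Sigma\cap O$. Since $0$ is a regular value of $q|_{\partial D}$, it equals $qe_1$ with $e_1$ smooth. Applying $\kappa^\dagger$ gives $\kappa^\dagger e_1=0$ off $\Sigma$, and hence everywhere. So $\sigma e_1=qe_1$ and $a=\sigma(e_1-e_0)$.
\end{proof}

The next result is the core of the paper. When $W=0$, it says that the leading coefficient of a silent source vanishes on $\Sigma$.

\begin{proposition}\label{pr:key}
Let $T\in\SSS_k$ be silent, with leading coefficient $a$. Then $a\in\im\kappa$ at every point of $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that the set $Z_0=\{x\in\Sigma:a(x)\notin\im\kappa\}$ is not empty. It is open in $\Sigma$, so its simple points are dense in its closure $Z$.

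\medskip\noindent\emph{Step 1. Choice of a point and a ray.}
Put $\widehat D=D$ in case (a), and $\widehat D=J^+(D)\cap J^-(D)$ in case (b). This set is compact. A \emph{ray} at $x\in\Sigma$ is a null geodesic $\gamma(t)$, $t\ge0$, which starts at $x$ and is normal at $0$. In case (b) we require it to be past-directed. The exit time
\[
\ell(\gamma)=\sup\{t:\gamma([0,t])\subset\widehat D\}
\]
is finite, and it is upper semicontinuous as a function of the ray. Let $\ell_0$ be its infimum over the rays at simple points of $Z_0$. Choose a ray $\gamma$ at a simple point $x_0\in Z_0$ with $\ell(\gamma)<\ell_0+c/2$, where $c$ is given by Lemma~\ref{lem:isolated}.

Let $x_1,\dots,x_n$ be the points at which $\gamma$ is normal for $0<t\le\ell(\gamma)$. None of them lies in $Z$. Indeed, the part of $\gamma$ that starts at $x_i$ is a ray with exit time less than $\ell_0-c/2$. If $x_i\in Z$, upper semicontinuity gives a ray at a nearby simple point of $Z_0$ with exit time less than $\ell_0$, which is impossible.

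Apply Lemma~\ref{lem:division} on $\partial D\setminus Z$ and multiply by a cutoff function. This gives a smooth section $e$ which vanishes near $Z$ and satisfies $\sigma_P(d\rho)e=a$ on $\partial D$ near each $x_i$. Replace $T$ by $T-P(\chi_{k+2}(\rho)e)$. The new source is silent, lies in $\SSS_k$, and has the same leading coefficient near $x_0$. Near each $x_i$ it lies in $\SSS_{k+1}$. Let $v,v',\xi$ be associated with this source by Proposition~\ref{pr:silent}, and put
\[
s=k+\tfrac94 .
\]

Choose $t_1>\ell(\gamma)$ such that $\gamma(t_1)\notin\widehat D$ and $\gamma$ is not normal in $(\ell(\gamma),t_1]$. Then $v'$ vanishes near $\gamma(t_1)$. In case (b) this holds because $\gamma$ stays in $J^-(D)$, so that $\gamma(t_1)\notin J^+(D)$. Along the two bicharacteristics over $\gamma((0,t_1])$, the source is microlocally smooth except over the points $x_i$, where it is in $H^{s-1}$. By propagation of singularities,
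\begin{equation}\label{eq:incoming}
v'\ \text{is microlocally in } H^s \text{ at } (\gamma(t),\pm\gamma'(t)^\flat)\quad\text{for } 0<t\le t_1 .
\end{equation}

\medskip\noindent\emph{Step 2. Coordinates.}
Since $x_0$ is simple, $\nabla\rho$ is not tangent to $\Sigma$ at $x_0$. Choose a hypersurface $H$ that contains $\Sigma$ near $x_0$ and is transverse to $\nabla\rho$. Solve the eikonal equation $g(dy,dy)=0$ near $x_0$ with $y=\rho$ on $H$, choosing the branch with $dy=d\rho$ along $\Sigma$. Complete $y|_H$ to coordinates $(y,x'')$ on $H$, centred at $x_0$. Extend them along the flow of $\nabla y$, with flow parameter $z$.

The $z$-lines are null geodesics. The boundary is a graph over $(z,x'')$ which is tangent to $\{y=0\}$ along $z=0$. By \eqref{eq:simple}, its second derivative in $z$ is nonzero there. After multiplying $z$ by a nonvanishing function we obtain
\[
D=\{y\ge\epsilon z^2\},\qquad \Sigma=\{y=z=0\},\qquad \epsilon=\pm1 ,
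\]
and $\nabla y$ is still a nonvanishing multiple of $\partial_z$. We choose the sign of $z$ so that $\gamma$ runs along the negative $z$-axis.

Fix $\delta>0$ so small that the box $|y|,|z|,|x''|\le2\delta$ lies in the chart and in the neighbourhood where $v=v'-K\xi$. We also require that the interval $-2\delta\le z<0$ of the axis lie in $\gamma((0,t_1])$. By \eqref{eq:incoming}, there is $\delta'\in(0,\delta)$ such that $v'$ is microlocally in $H^s$ in the directions $\pm dy$ on the set
\begin{equation}\label{eq:set}
|y|\le\delta',\qquad |x''|\le\delta',\qquad -2\delta\le z\le-\delta .
\end{equation}

\medskip\noindent\emph{Step 3. Grazing waves.}
Put $\kappa_y=\sigma_K(dy)$, which equals $\kappa$ on $\Sigma$. For a section $u$ and a function $F=F(y)$, we have
\[
Q(Fu)=F'\,X_Qu+F\,Qu,\qquad K^*(Fu)=-F'\kappa_y^\dagger u+F\,K^*u .
\]
Here $X_Q$ is $2\nabla y$ plus a term of order zero, so it is an ordinary differential operator along the $z$-lines. Define $X_R$ in the same way.

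On $z=0$, choose any section $u_0$ of $\ker\kappa_y^\dagger$ supported in $|x''|<\delta'$. Put $u_{-1}=0$, and solve successively in the box
\[
X_Qu_j+Qu_{j-1}=0\qquad(j\ge0).
\]
For $j\ge1$, use a right inverse of $\kappa_y^\dagger$ to choose the initial values so that
\[
d_j:=-\kappa_y^\dagger u_j+K^*u_{j-1}
\]
vanishes on $z=0$. All the $u_j$ are supported in $|x''|<\delta'$. Apply the identity $RK^*=K^*Q$ to the formal series $e^{\lambda y}\sum_j\lambda^{-j}u_j$. This gives $X_Rd_j+Rd_{j-1}=0$, with $d_{-1}=0$. By induction, every $d_j$ vanishes identically.

Let $\beta\ge0$ be a nonzero smooth function supported in $1<\epsilon y<2$. For a large integer $N$ and for $\lambda\to\infty$, put
\[
F_j(y)=\lambda^{-j}\beta^{(N-j)}(\lambda y)\quad(-1\le j\le N),\qquad w_\lambda=\sum_{j=0}^NF_j\,u_j .
\]
Since $F_j'=F_{j-1}$, we get $Qw_\lambda=F_NQu_N$ and $K^*w_\lambda=F_NK^*u_N$. Therefore
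\begin{equation}\label{eq:error}
\|Pw_\lambda\|_{C^r}=O(\lambda^{r+1-N})\qquad\text{for every } r .
\end{equation}

We now cut off $w_\lambda$ at both ends. Let $\zeta(z)$ be $0$ for $z\le-2\delta$ and $1$ for $z\ge-\delta$. Let $\vartheta$ be $1$ on $(-\infty,-\frac12]$ and $0$ on $[0,\infty)$. Put
\[
\vartheta_\lambda(z)=
\begin{cases}
\vartheta(\sqrt\lambda\,z-3)&\text{if }\epsilon=1,\\
\vartheta(\sqrt\lambda\,z)&\text{if }\epsilon=-1,
\end{cases}
\qquad \psi_\lambda=\vartheta_\lambda\,\zeta\,w_\lambda .
\]
For large $\lambda$, the section $\psi_\lambda$ is smooth and compactly supported. On $\supp w_\lambda$ we have $1/\lambda<\epsilon y<2/\lambda$, so there $d\vartheta_\lambda$ is supported outside $D$. On $D\cap\supp w_\lambda$, the function $\vartheta_\lambda$ equals $1$ if $\epsilon=1$. If $\epsilon=-1$, this set has one part in $z<0$ and one in $z>0$, and $\vartheta_\lambda$ retains only the first.

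\medskip\noindent\emph{Step 4. An upper bound.}
Since $\supp v\subset D$, the derivatives of $\vartheta_\lambda$ do not contribute to $(v,P\psi_\lambda)$. Thus
\[
(T,\psi_\lambda)=(v,\vartheta_\lambda\zeta Pw_\lambda)+(v',[P,\zeta]w_\lambda)-(\xi,K^*[P,\zeta]w_\lambda).
\]
From $K^*P=0$ we get $K^*[P,\zeta]w_\lambda=-[K^*,\zeta]Pw_\lambda$. The distributions $v$ and $\xi$ have finite order in the box. By \eqref{eq:error}, the first and third terms are $O(\lambda^{r+1-N})$, with $r$ independent of $N$.

The operator $[P,\zeta]$ has order one. So the second term is a sum of terms $(v',F_jc_j)$, $-1\le j\le N$, where the $c_j$ are smooth sections that do not depend on $\lambda$ and may be taken with support in the set \eqref{eq:set}. The integral of $\langle v',c_j\rangle\eta$ over $(z,x'')$ belongs to $H^s(\RR)$, because $v'$ is microlocally in $H^s$ in the directions $\pm dy$ on that set. Taking Fourier transforms gives
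\[
\|F_j\|_{H^{-s}(\RR)}=O\bigl(\lambda^{-j-\frac12-\min(s,\,N-j)}\bigr).
\]
For $N\ge s$ this is $O(\lambda^{\frac12-s})$. Consequently, if $N$ is large enough,
\begin{equation}\label{eq:upper}
(T,\psi_\lambda)=O(\lambda^{-k-7/4}).
\end{equation}

\medskip\noindent\emph{Step 5. The leading term.}
In the box we can write
\[
T=\chi_k(y-\epsilon z^2)\,\tilde a+\chi_{k+1}(y-\epsilon z^2)\,\tilde h ,
\]
where $\tilde a$ is a positive multiple of $a$ on $\partial D$. Let $\alpha_j(y,z)\,dy\,dz$ be the integral of $\zeta\langle\tilde a,u_j\rangle\eta$ over $x''$. For $\epsilon y>0$, consider
\[
I_j(y)=\int\chi_k(y-\epsilon z^2)\,\alpha_j(y,z)\,dz ,
\]
taken over all $z$ if $\epsilon=1$, and over $z<0$ if $\epsilon=-1$. We claim that
\begin{equation}\label{eq:half}
I_j(y)=S_j(y)+C\,\alpha_j(0,0)\,|y|^{k+\frac12}+O(|y|^{k+1}),
\end{equation}
where $S_j$ is smooth near $0$ and $C\ne0$ depends only on $k$ and $\epsilon$.

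If $\epsilon=1$, substitute $z=\sqrt y\,t$. This gives \eqref{eq:half} with $S_j=0$ and $C=\int\chi_k(1-t^2)\,dt$. If $\epsilon=-1$ and $k=-1$, then $I_j(y)=\alpha_j(y,-|y|^{1/2})/(2|y|^{1/2})$. If $\epsilon=-1$ and $k\ge0$, then
\[
k!\,I_j(y)=\int_{-2\delta}^0(y+z^2)^k\alpha_j\,dz-\int_{-|y|^{1/2}}^0(y+z^2)^k\alpha_j\,dz .
\]
The first integral is smooth in $y$, and the second gives $k!\,C=-\int_{-1}^0(t^2-1)^k\,dt\ne0$. This proves the claim. The same computation shows that the term containing $\tilde h$ only changes $S_j$ and the remainder.

We now integrate \eqref{eq:half} against $F_j$ and sum over $j$. After $N-j$ integrations by parts, $S_j$ contributes $O(\lambda^{-N-1})$. Hence, for large $N$,
\[
(T,\psi_\lambda)=C\,\alpha_0(0,0)\,\lambda^{-k-\frac32}\int|y|^{k+\frac12}\beta^{(N)}(y)\,dy+O(\lambda^{-k-2}).
\]
The last integral equals
\[
\pm\prod_{i=0}^{N-1}\bigl(k+\tfrac12-i\bigr)\int|y|^{k+\frac12-N}\beta(y)\,dy\neq0 .
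\]
Comparison with \eqref{eq:upper} gives $\alpha_0(0,0)=0$.

The number $\alpha_0(0,0)$ is the integral of $\langle a,u_0\rangle$ over $\Sigma$ against a fixed positive density. Here $u_0|_\Sigma$ is an arbitrary section of $\ker\kappa^\dagger$ supported near $x_0$. So $a(x_0)$ is orthogonal to $\ker\kappa^\dagger$, that is, $a(x_0)\in\im\kappa$. This contradicts $x_0\in Z_0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let the Jacobi operator $P$ be of wave type, and let $D$ be an admissible domain with nondegenerate boundary. Then $\Lambda_D$ is a Lagrangian subspace of $\PP$, and its image in the reduction of $\CC$ is Lagrangian.

In other words, a smooth pair $(f,p)$ is the boundary datum of a solution of $Pu=0$ that is smooth on all of $D$ if and only if
\[
\int_{\partial D}\bigl(\langle p,w\rangle-\langle f,Bw\rangle\bigr)\,dS=0
\]
for every such solution $w$.
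\end{theorem}

\begin{proof}
We know that $\Lambda_D$ is isotropic. Let $(f,p)\in\Lambda_D^\perp$, and choose $u\in C^\infty(D,V)$ with $u|_{\partial D}=f$. By \eqref{eq:green}, the source
\[
T=\delta(\rho)\,(p-Bu)-\ul{Pu}\ \in\SSS_{-1}
\]
is silent.

Put $T_{-1}=T$, and suppose that a silent source $T_k\in\SSS_k$ has been constructed. By Proposition~\ref{pr:key} and Lemma~\ref{lem:division}, its leading coefficient is $\sigma_P(d\rho)e_k$ for a smooth section $e_k$, which we extend to $M$. Then
\[
T_{k+1}=T_k-P(\chi_{k+2}(\rho)e_k)
\]
is silent and lies in $\SSS_{k+1}$.

By Borel's lemma, there is $v_0\in C^\infty(D,V)$ with asymptotic expansion $\sum_{k\ge-1}\chi_{k+2}(\rho)e_k$ at $\partial D$. In particular, $v_0|_{\partial D}=0$. The silent source $T-P\ul{v_0}$ lies in every $\SSS_k$, so it is smooth on $M$. By Proposition~\ref{pr:silent}, it equals $Pv_1$ for a smooth section $v_1$ supported in $D$.

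The section $v=v_0+v_1|_D$ is smooth on $D$, vanishes on $\partial D$, and satisfies $P\ul v=T$. By \eqref{eq:jump}, this means that $Pv=-Pu$ and $Bv=p-Bu$. So $u+v$ is a solution with boundary datum $(f,p)$.
\end{proof}

By Proposition~\ref{pr:generic}, the theorem applies to a generic admissible domain in each of Examples~\ref{ex:scalar}--\ref{ex:gravity}. In particular, it applies to a generic compact domain in any globally hyperbolic solution of the Einstein equations. It also applies to all sufficiently small coordinate balls, in any signature if $W=0$ and in Lorentzian signature otherwise.

For fields that interact through a potential, the tangent spaces $\Lambda_D$ fit together into a submanifold.

\begin{theorem}\label{th:nonlinear}
Let $(M,g)$ be globally hyperbolic, and let $D$ be a domain with nondegenerate boundary. Let $V$ be a vector bundle with a fibre metric and a metric connection, and let
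\[
L=\tfrac12\langle\nabla u,\nabla u\rangle-\mathcal U(x,u),
\]
where the potential $\mathcal U$ is any smooth function. Then the solutions on $D$ form a split Fr\'echet submanifold of $C^\infty(D,V)$. On this submanifold, $b$ and its differential are injective, and the image of the differential is Lagrangian at every point.
\end{theorem}

\begin{proof}
The field equation has the form $\Box u+\mathcal F(x,u)=0$. Near a solution $u_0$, put $u=u_0+v$ and write the equation as $Pv+n(x,v)=0$, where $n$ vanishes to second order at $v=0$. Extend $u_0$ to $M$, so that $P$ is a wave operator on $M$. Compose an extension operator that is bounded on all Sobolev spaces of nonnegative order \cite{See2} with $G_+$, and restrict to $D$. This gives a right inverse $G$ of $P$ on $D$ which maps $H^s(D)$ continuously into $H^{s+1}(D)$.

Fix an integer $s_0>m/2$. The map $\Theta(v)=v+G\,n(x,v)$ is a diffeomorphism between two neighbourhoods of $0$ in $H^{s_0}(D)$. Since $G$ gains a derivative, $\Theta(v)\in H^s$ implies $v\in H^s$ for every integer $s\ge s_0$. On $H^s$, the differential of $\Theta$ is an injective compact perturbation of the identity, so it is invertible. Thus $\Theta$ is a local diffeomorphism of $C^\infty(D,V)$.

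We have $P\Theta(v)=Pv+n(x,v)$. So $\Theta$ carries the solutions onto an open subset of $\ker P$, which is the image of the continuous projection $1-GP$. This proves the first assertion, and shows that the tangent space at $u_0$ is $\ker P$.

The difference of two solutions satisfies a linear wave equation on $D$. If its boundary datum is zero, then by \eqref{eq:jump} its extension by zero is a compactly supported solution on $M$, and so it vanishes. The same argument applies to $\ker P$. The last assertion is Theorem~\ref{th:main}.
\end{proof}

\subsection{Degenerate boundaries}

We finally drop the assumption on the boundary. The following result is in the spirit of \cite{BF}.

\begin{proposition}\label{pr:closure}
Let $P$ be of wave type and let $D$ be any admissible domain. In the reduction of $\CC$, the weak closure of the image of $\Lambda_D$ is Lagrangian.
\end{proposition}

\begin{proof}
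Let $b(u_1)$ and $b(u_2)$ be orthogonal to $\Lambda_D$. The sources $\ul{Pu_i}$ are silent and lie in $L^2$. By Proposition~\ref{pr:silent}, $\ul{Pu_i}=Pv_i$ with $v_i\in H^1$ supported in $D$. Then
\[
\int_D\langle Pu_1,u_2\rangle\,\eta=(Pv_1,u_2)=(v_1,\ul{Pu_2})=(v_1,Pv_2).
\]
The last expression is symmetric in the two indices, because $v_1,v_2\in H^1$. By \eqref{eq:green}, $\omega(b(u_1),b(u_2))=0$.

So, if $\Lambda$ is the image of $\Lambda_D$ in the reduction, both $\Lambda$ and $\Lambda^\perp$ are isotropic. It follows that $\Lambda^{\perp\perp}=\Lambda^\perp$, and this subspace is Lagrangian.
\end{proof}

The closure cannot be omitted, even in the simplest theory.

\begin{example}[\textbf{A convex counterexample}]\label{ex:counter}
In Minkowski space of any dimension $m\ge2$, take null coordinates $y,z$ and transverse coordinates $x''$. Let $P=\Box$ and
\[
D=\bigl\{\,y(2-y)\ge(z^2+|x''|^2)^2\,\bigr\}.
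\]
This is a convex domain with smooth algebraic boundary. The function $\sqrt y$ is smooth on $\partial D$, since for $y<2$ it equals $(z^2+|x''|^2)/\sqrt{2-y}$ there. So $u=y^{3/2}$ has a smooth $1$-jet along $\partial D$, and $b(u)\in\CC$.

The functions $u_t=(y+t)^{3/2}$, $t>0$, are smooth solutions on $D$, and they converge to $u$ in $C^1(D)$ as $t\to0$. Hence $b(u)\in\Lambda_D^\perp$.

Suppose that $b(u)-b(w)\in\CC^\perp$ for a smooth solution $w$. Apply \eqref{eq:green} to $u_t-w$ and let $t\to0$. This gives $\Box(\ul{u-w})=0$ on $M$. A compactly supported solution vanishes, so $w=u$. But $u$ is not $C^2$ on $D$. Therefore $\Lambda_D$ is not Lagrangian, either in $\PP$ or in the reduction of $\CC$. \hfill$\lhd$
\end{example}

\section{Conclusions and future work}\label{sec:concl}

For field theories of wave type, the infinitesimal description by Lagrangian submanifolds has a counterpart on finite domains. On a generic admissible domain, the reciprocity relations of Theorem~\ref{th:main} are the only constraints on the boundary data of the linearized theory. No well-posed boundary value problem is needed, and gauge symmetry is allowed. On a degenerate domain the statement survives after taking a closure.

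We have not shown that the solutions of the nonlinear Yang--Mills or Einstein equations on $D$ form a manifold. Solutions with symmetries may be singular points, and it would be useful to determine when every element of $\Lambda_D$ is tangent to a curve of boundary data. It would also be natural to treat domains with corners, and systems whose characteristic variety has several sheets, such as elasticity.

\appendix

\section{On closed ranges}

Let $U\subset M$ be a compact domain with smooth boundary. We consider two dual pairs $(X,X')$ of spaces of sections, each with a scale of Sobolev spaces $H^s\subset X'$, $s\in\mathbb Z$.
\begin{itemize}
\item[(I)] $X$ consists of the smooth sections on $U$. The spaces $X'$ and $H^s$ consist of the distributions and the $H^s$ sections on $M$ that are supported in $U$.
\item[(II)] $X$ consists of the smooth sections on $M$ that are supported in $U$. The spaces $X'$ and $H^s$ consist of the restrictions to the interior of $U$ of the distributions and the $H^s_{\mathrm{loc}}$ sections on $M$.
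\end{itemize}
In both cases $X$ is a Fr\'echet space, $X'=\bigcup_sH^s$, and the inclusions $H^{s+1}\subset H^s$ are compact. The closed balls of the $H^s$ are weak-$*$ compact, and every equicontinuous subset of $X'$ lies in one of them. We use the same notation for all vector bundles.

\begin{lemma}\label{lem:closed}
Let $A$ be a differential operator such that, for every integer $s$, the conditions $\xi\in X'$ and $A\xi\in H^s$ imply $\xi\in H^{s+1}$. Then $T\in X'$ belongs to $AX'$ if and only if $(T,w)=0$ for all $w\in X$ with $A^*w=0$.
\end{lemma}

\begin{proof}
The closed graph theorem gives
\[
\|\xi\|_{s+1}\le C_s\bigl(\|A\xi\|_s+\|\xi\|_s\bigr).
\]
By the compactness of $H^{s+1}\subset H^s$, the last term can be dropped, with a larger constant, when $\xi$ is orthogonal to $\ker A$ in $H^{s+1}$. So the intersection of $AX'$ with a closed ball of $H^s$ equals the intersection of that ball with the image of a closed ball of $H^{s+1}$. It is therefore weak-$*$ compact.

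By the Krein--\v Smulian theorem \cite[IV.6.4]{Sch}, a convex subset of the dual of a Fr\'echet space is weak-$*$ closed if its intersections with the polars of neighbourhoods of zero are weak-$*$ closed. Thus $AX'$ is weak-$*$ closed, and it coincides with the annihilator of $\ker A^*$.
\end{proof}

\begin{lemma}\label{lem:korn}
The operator $K$ of Definition~\ref{def:wave} satisfies the hypothesis of Lemma~\ref{lem:closed} for the pair \textup{(II)}.
\end{lemma}

\begin{proof}
We use Lions' lemma \cite{AG}: on a bounded smooth domain, and for any integer $r$, a distribution whose first derivatives are in $H^r$ is in $H^{r+1}$. Suppose that $K\xi\in H^s$ and $\xi\in H^r$ with $r\le s$. By condition (3) of Definition~\ref{def:wave}, the derivatives of order $l$ of $\xi$ are in $H^{r-l+1}$. Applying Lions' lemma $l$ times gives $\xi\in H^{r+1}$. Iterating, we reach $\xi\in H^{s+1}$.
\end{proof}

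\begin{thebibliography}{99}

\bibitem{AG} C. Amrouche and V. Girault, \emph{Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension}, Czechoslovak Math. J. \textbf{44} (1994), 109--140.

\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

\bibitem{BF} B. Booss-Bavnbek and K. Furutani, \emph{The Maslov index: a functional analytical definition and the spectral flow formula}, Tokyo J. Math. \textbf{21} (1998), 1--34.

\bibitem{CGM} C. M. Campos, E. Guzm\'an and J. C. Marrero, \emph{Classical field theories of first order and Lagrangian submanifolds of premultisymplectic manifolds}, J. Geom. Mech. \textbf{4} (2012), 1--26.

\bibitem{CM} A. S. Cattaneo and P. Mnev, \emph{Wave relations}, Comm. Math. Phys. \textbf{332} (2014), 1083--1111.

\bibitem{CMR} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Comm. Math. Phys. \textbf{332} (2014), 535--603.

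\bibitem{Den} N. Dencker, \emph{On the propagation of polarization sets for systems of real principal type}, J. Funct. Anal. \textbf{46} (1982), 351--372.

\bibitem{DH} J. J. Duistermaat and L. H\"ormander, \emph{Fourier integral operators II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{Fri} F. G. Friedlander, \emph{The Wave Equation on a Curved Space-Time}, Cambridge University Press, 1975.

\bibitem{GKL} L. G\aa rding, T. Kotake and J. Leray, \emph{Uniformisation et d\'eveloppement asymptotique de la solution du probl\`eme de Cauchy lin\'eaire, \`a donn\'ees holomorphes}, Bull. Soc. Math. France \textbf{92} (1964), 263--361.

\bibitem{Gra} K. Grabowska, \emph{A Tulczyjew triple for classical fields}, J. Phys. A \textbf{45} (2012), 145207.

\bibitem{HS} T.-P. Hack and A. Schenkel, \emph{Linear bosonic and fermionic quantum gauge theories on curved spacetimes}, Gen. Relativity Gravitation \textbf{45} (2013), 877--910.

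\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{KT} J. Kijowski and W. M. Tulczyjew, \emph{A Symplectic Framework for Field Theories}, Lecture Notes in Physics 107, Springer, 1979.

\bibitem{MPS} J. E. Marsden, G. W. Patrick and S. Shkoller, \emph{Multisymplectic geometry, variational integrators, and nonlinear PDEs}, Comm. Math. Phys. \textbf{199} (1998), 351--395.

\bibitem{MU} R. B. Melrose and G. A. Uhlmann, \emph{Lagrangian intersection and the Cauchy problem}, Comm. Pure Appl. Math. \textbf{32} (1979), 483--519.

\bibitem{Oe} R. Oeckl, \emph{Holomorphic quantization of linear field theory in the general boundary formulation}, SIGMA \textbf{8} (2012), 050.

\bibitem{Sch} H. H. Schaefer, \emph{Topological Vector Spaces}, Springer, 1971.

\bibitem{See2} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

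\bibitem{See} R. T. Seeley, \emph{Singular integrals and boundary value problems}, Amer. J. Math. \textbf{88} (1966), 781--809.

\bibitem{Tul} W. M. Tulczyjew, \emph{Les sous-vari\'et\'es lagrangiennes et la dynamique lagrangienne}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{283} (1976), A675--A678.

\bibitem{VLL} J. Vankerschaver, C. Liao and M. Leok, \emph{Generating functionals and Lagrangian partial differential equations}, J. Math. Phys. \textbf{54} (2013), 082901.

\end{thebibliography}

\end{document}
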